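\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,url}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pf}{\medskip\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\bigskip\refstepcounter{para}\textbf{\thepara}\ }
\newcommand{\sect}[1]{\bigskip\bigskip\refstepcounter{section}\textbf{\thesection.\ #1}\par\nopagebreak}

\begin{document}

{\footnotesize\noindent Running head: Lam\'e type groups by counting valences \hfill December 2026

\noindent Math.\ Subj.\ Class.: 14G22, 14H37, 20E08}

\vspace{15mm}

\begin{center}
{\Large Mumford curves of genus 5--8 with $12(g-1)$ automorphisms:

\medskip

a proof by counting valences}
\end{center}
\begin{center}
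Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Introduction}

\bigskip

\noindent Let $k$ be a complete non-archimedean valued field of characteristic $p\geq 0$, whose residue field $\bar k$ has characteristic $\ell$. If $p=0$, we assume throughout that $\ell\notin\{2,3,5\}$. We write $\Z_n$ for the cyclic group of order $n$ and $D_n$ for the dihedral group of order $2n$. This note gives a short proof of the following classification, due to Cornelissen and Kato \cite{CK}.

\medskip

\textbf{Theorem.} {\sl Let $X$ be a Mumford curve over $k$ of genus $g\in\{5,6,7,8\}$ with $|\Aut(X)|=12(g-1)$, and let $N$ be the normalizer of its Schottky group in $PGL(2,k)$. Then one of the following holds.

\smallskip

\textup{(a)} $g=5$, $\Aut(X)\cong S_4\times\Z_2$, and $N$ is isomorphic to
\[ \textup{(a1)}\ S_4*_{\Z_4}D_4\qquad\text{or}\qquad\textup{(a2)}\ D_3*_{\Z_2}D_2 . \]

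\textup{(b)} $g=6$, $\Aut(X)\cong A_5$, and $N$ is isomorphic to
\[ \textup{(b1)}\ A_5*_{\Z_5}D_5,\qquad\textup{(b2)}\ A_4*_{\Z_3}D_3\qquad\text{or}\qquad\textup{(b3)}\ D_3*_{\Z_2}D_2 . \]
Moreover, $p\neq2$ in case \textup{(a1)} and $p\neq5$ in case \textup{(b1)}.}

\medskip

The statement in the arXiv version of \cite{CK} has two further clauses: that a positive $p$ must exceed $3$, and that $p\neq5$ in all of case (b). \emph{Both clauses are false}, as the next result shows. The theorem above retains every other assertion of \cite{CK}'s main theorem, and covers the characteristics that those clauses left out.

\medskip

\textbf{Proposition.} {\sl For every prime $p$, the cases \textup{(a2)} and \textup{(b3)} both occur over $\F_p((\pi))$.}

\medskip

The clause $p>3$ has already been withdrawn in the erratum \cite{Err}. The proof in \cite{CK} uses the Hurwitz formula and the upper bound of \cite{CKK} to find the ramification of $X\to\Aut(X)\backslash X$. It then determines the possible trees of groups, and examines their finite quotients amalgam by amalgam and genus by genus. The bound of \cite{CKK} was later corrected by Voskuil and van der Put \cite{VP}. They work in positive characteristic, from a classification of the realizable trees of groups with two or three branch points, and the four amalgams above appear among the cases of equality in their bound.

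Our proof uses no ramification theory, no bound on $|\Aut(X)|$ and no classification of trees of groups. Its inputs are Mumford's uniformization, Dickson's list of finite subgroups of $PGL(2)$, the amalgam attached to an action on a tree, and elementary group theory. In outline, counting the edges of the dual graph of the stable reduction gives
\[ \sum_v\frac{d_v-2}{|N_v|}=\frac16 , \]
where $v$ runs over the orbits of vertices, $d_v$ is the valence and $N_v$ is the stabilizer. On the other hand, $d$ points on a projective line have at most $6(d-2)$ symmetries, with equality for the triangle, tetrahedron, octahedron and icosahedron. So the sum has a single term, and these four figures give the four amalgams. The inequality has a few exceptions in characteristic at most $7$, which we exclude by looking at the translations in $N$. Finally, each of the four amalgams is generated by three involutions whose product has order three, and this alone determines $\Aut(X)$.

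Several ingredients are borrowed. The count is a rearrangement of the Euler characteristic of $N$, the tool used by Herrlich \cite{He} and in \cite{CKK,VP}. That the four amalgams are quotients of the $(2,2,2,3)$ quadrangle group is familiar from group actions on handlebodies, see \cite[\S\S1.2--1.3]{Zi}. The use of the commutator subgroup follows the theory of $M^*$-groups \cite{GM}. The action on four Sylow $3$-subgroups is taken from the appendix of \cite{CK}, where the argument is credited to H.~Enomoto.

\sect{The normalizer of the Schottky group}

\para\label{dickson}\textbf{Finite groups of M\"obius transformations.} Let $F$ be an algebraically closed field. A non-trivial element of finite order of $PGL(2,F)$ is conjugate either to a translation $z\mapsto z+b$, of order $\mathrm{char}\,F$, or to a homothety $z\mapsto\zeta z$, of order prime to $\mathrm{char}\,F$. A finite group fixing $\infty$ is, after a change of origin, of the form $E\rtimes C$, where $E$ consists of translations, $C$ is a cyclic group of homotheties, and $|C|$ divides $|E|-1$. We identify $E$ with an additive subgroup of $F$. If $\mathrm{char}\,F>0$, a finite group whose order is a power of $\mathrm{char}\,F$ is conjugate to a group of translations.

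Dickson's theorem (\cite{Di}, see also \cite[\S1]{VP}) says that a finite subgroup without a fixed point in $\PP^1(F)$ is isomorphic to a dihedral group, $A_4$, $S_4$ or $A_5$, or to $PSL(2,q)$ or $PGL(2,q)$ with $q$ a power of $\mathrm{char}\,F>0$. Those of the last two kinds that have order less than $120$ are again $D_3$, $A_4$, $S_4$, $A_5$.

\para\label{tree}\textbf{The tree.} We recall the standard facts from \cite{Mu,GP}. The Schottky group $\Gamma\subset PGL(2,k)$ of a Mumford curve $X$ of genus $g\geq2$ is free of rank $g$. Its limit set $\LL\subset\PP^1(k)$ is compact and has no isolated points, and $G:=N/\Gamma$ is isomorphic to $\Aut(X)$. In this section we only use that $\Gamma$ is normal of finite index in $N$. So we may enlarge $k$, keeping $N$ fixed, and assume that $k$ is algebraically closed. Let $\OO$ be its valuation ring.

A \emph{disc} $a+r\OO$ (with $a\in k$, $r\in k^*$) divides $\PP^1(k)$ into \emph{directions}, indexed by $\PP^1(\bar k)$. These are the residue classes of the disc, and its complement, the \emph{outer} direction. Discs correspond to the elements of $PGL(2,k)/PGL(2,\OO)$, so $PGL(2,k)$ acts on them, affine maps acting in the obvious way. The stabilizer of a disc acts on its directions through $PGL(2,\bar k)$.

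The discs of which at least three directions meet $\LL$ are the vertices of a locally finite tree $T$. The edges at a vertex $v$ correspond to the directions that meet $\LL$, each leading to the nearest vertex in that direction; let $d_v\geq3$ be their number. The group $N$ acts on $T$, the subgroup $\Gamma$ acts freely, and $\Gamma\backslash T$ is a finite graph with first Betti number $g$.

\para\label{count}\textbf{The count.} The stabilizers $N_v$, like all torsion subgroups of $N$, meet $\Gamma$ trivially and so embed into $G$. The $N$-orbit of $v$ yields $|G|/|N_v|$ vertices of $\Gamma\backslash T$, and the sum of $d_v-2$ over all vertices of this graph is $2g-2$. Therefore
\begin{equation}\label{sum}
\sum_{v\in N\backslash T}\frac{d_v-2}{|N_v|}=\frac{2g-2}{|G|},
\end{equation}
the sum being over the orbits of vertices.

Let $K_v$ be the kernel of the action of $N_v$ on the edges at $v$. As $d_v\geq3$, this is also the kernel of $N_v\to PGL(2,\bar k)$. Call $v$ \emph{faithful} if $K_v=1$.

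Call an element \emph{tame} if its order is finite and not divisible by $\ell$. A non-trivial tame element is $z\mapsto\zeta z$ in a suitable coordinate, with $|\zeta-1|=1$. It then fixes exactly the discs containing $0$, and acts non-trivially on the directions of each of them. Hence $K_v$ is an $\ell$-group, and is trivial if $\ell=0$.

\para\label{faithful}\textbf{Lemma.} {\sl There is a faithful vertex.}

\pf Suppose not; then $\ell>0$. By \ref{dickson}, a finite $\ell$-subgroup of $PGL(2,k)$ is conjugate to a group of translations if $p>0$, and is cyclic if $p=0$. In both cases its non-trivial elements all have the same one or two fixed points in $\PP^1(k)$. If $v$ and $v'$ are adjacent, then $K_v$ fixes $v'$ and so normalizes $K_{v'}$. Thus $K_vK_{v'}$ is an $\ell$-group, and $K_v$ and $K_{v'}$ have the same fixed points. Since $T$ is connected, this set of fixed points does not depend on $v$, so it is $N$-invariant. This makes $\Gamma$ solvable, which is absurd. \qed

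\para\label{local}\textbf{Lemma.} {\sl Let $H\subset PGL(2,\bar k)$ have order dividing $48$, $60$, $72$ or $84$, and let $\Delta\subset\PP^1(\bar k)$ be an $H$-invariant set of $d\geq3$ points. If $|H|\geq6(d-2)$, then $(H,\Delta)$ is of one of the following types.

\smallskip

\textup{(I)} $(H,d)$ is $(D_3,3)$, $(A_4,4)$, $(S_4,6)$ or $(A_5,12)$, so that $|H|=6(d-2)$. The action is transitive, with stabilizer $\Z_2$, $\Z_3$, $\Z_4$, $\Z_5$, respectively. Here $\ell\neq2$ for $S_4$, and $\ell\neq5$ for $A_5$.

\smallskip

\textup{(II)} $(H,d,\ell)$ is $(S_4,4,3)$, $(A_5,5,2)$, $(A_5,6,5)$ or $(A_5,10,3)$. The action is transitive, with stabilizer $D_3$, $A_4$, $D_5$, $D_3$, respectively.

\smallskip

\textup{(III)} In a suitable coordinate, $H=\F_q\rtimes\F_q^*$, where $q\in\{5,7,9\}$ is a power of $\ell$, and $\Delta$ is $\F_q$ or $\F_q\cup\{\infty\}$.}

\pf We go through the list in \ref{dickson}, noting that $|H|\geq6(d-2)\geq2d$.

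\emph{$H$ is cyclic or dihedral.} The non-trivial elements of a finite cyclic group have the same one or two fixed points, so such a group has a free orbit in $\Delta$. Hence $|H|\leq2d$. This forces $d=3$ and $|H|=6$, so $H\cong D_3$ is the full symmetric group of $\Delta$.

\emph{$H=E\rtimes C$ fixes $\infty$, and is not cyclic or dihedral.} Put $q=|E|$ and $n=|C|$. There is no free orbit in $\Delta$, and the only other orbits are $\{\infty\}$ and, if $n>1$, the set $E$. So $n>1$, $d\in\{q,q+1\}$ and $qn\geq6(q-2)$. Since $n\mid q-1$ and $qn$ divides $48$, $60$, $72$ or $84$, the pair $(q,n)$ is $(4,3)$, $(5,4)$, $(7,6)$ or $(9,8)$. The first gives $(A_4,4)$, and the others give (III).

\emph{$H$ is $A_4$, $S_4$ or $A_5$.} Then $d$ is at most $4$, $6$ or $12$, respectively. A faithful action of $A_4$ on at most four points is the natural one. In the other two cases, the stabilizer of a point of $\Delta$ is a subgroup of index at most $d$ of the form $E\rtimes C$.

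For $S_4$ we have $\ell\neq2$, because there are elements of order $4$. This leaves the stabilizers $\Z_4$ and $D_3$ (with $\ell=3$). For $A_5$ the possibilities are $\Z_5$, $A_4$ (with $\ell=2$), $D_5$ (with $\ell=5$) and $D_3$ (with $\ell=3$). Here $\Z_5$ requires $\ell\neq5$, since otherwise its unique fixed point is fixed by its normalizer $D_5$. An orbit with stabilizer $\Z_4$ or $\Z_5$ already has the largest allowed size, so it is all of $\Delta$. Each of the other stabilizers contains a Sylow $\ell$-subgroup of $H$, which has only one fixed point, so there is at most one such orbit. \qed

\bigskip

For the rest of this section, let $g\in\{5,6,7,8\}$ and $|G|=12(g-1)$. The right hand side of (\ref{sum}) is then $1/6$, so $|N_v|\geq6(d_v-2)$ for all $v$. Thus \ref{local} applies to $N_v$ acting on the edges at $v$ whenever $v$ is faithful, and each faithful vertex has one of the three types.

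\para\label{typeI}\textbf{Proposition.} {\sl There is a faithful vertex of type \textup{(I)}.}

\pf If $p=0$, type (II) is excluded by the assumption on $\ell$, and the groups of type (III) do not embed into $PGL(2,k)$ by \ref{dickson}. If $p>7$, neither type exists. In these cases \ref{faithful} finishes the proof.

So let $p=\ell>0$, and suppose that all faithful vertices have type (II) or (III). Call an edge \emph{wild} if an element of $N$ of order $p$ fixes both of its ends. The lists (II) and (III) show:

\smallskip

$(*)$ \emph{If $e$ is a wild edge at a faithful vertex $w$, then its stabilizer in $N_w$ is $E\rtimes C$, where $E$ is a Sylow $p$-subgroup of $N_w$ and $C\neq1$ is tame.}

\medskip

(\ref{typeI}.1) \emph{Such a pair $(w,e)$ exists.} Otherwise every neighbour $v$ of a faithful vertex is faithful, as $K_v$ fixes the edge between them. By \ref{faithful}, all vertices are then faithful. Having no wild edges, they are of type (III) with $d=q$, and $q$ is determined by $p$. By (\ref{sum}), $1/6$ is an integer multiple of $(q-2)/(q(q-1))$, that is, of $3/20$, $5/42$ or $7/72$. This is false.

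\medskip

Fix such a pair. Choose the coordinate so that $E$ consists of translations, $C$ is generated by $\sigma(z)=\zeta z$, and $w=\OO$. Let $A\subset k$ be the group of all translations in $N$; it embeds into $G$. Since $w$ is faithful, $|b|\geq1$ for all non-zero $b\in A$. Hence $e$, being fixed by $E$, is the outer edge at $w$. Also $E=A\cap\OO$, because $E$ is a Sylow subgroup of $N_w$.

\medskip

(\ref{typeI}.2) \emph{We have $\LL\subset A+\OO$.} As $\infty$ is not an isolated point of $\LL$, it suffices to consider $a\in\LL\cap k$ with $|a|>1$. The disc $w'=a+\OO$ is a vertex, since $a$, $a+b$ (for $0\neq b\in E$) and $\LL\cap\OO$ lie in three different directions. The group $E$ fixes $w'$, so $K_{w'}E$ is a $p$-group and consists of translations. Those in $K_{w'}$ have absolute value less than $1$, so $w'$ is faithful.

The outer edge at $w'$ is fixed by $E$. By $(*)$, its stabilizer has a normal $p$-subgroup containing $E$, hence fixes $\infty$, and it contains a tame element $\sigma'(z)=\zeta'(z-a')+a'$ with $\zeta'\neq1$. Since $\sigma'$ fixes $w'$, we have $a'\in a+\OO$. The commutator $\sigma\sigma'\sigma^{-1}\sigma'^{-1}$ is the translation by $(\zeta-1)(1-\zeta')a'$. Now $A$ is normalized by $\sigma$ and $\sigma'$, so it is a vector space over the finite field $\F_p[\zeta,\zeta']$. Therefore $a'\in A$, and $a\in A+\OO$.

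\medskip

(\ref{typeI}.3) \emph{Conclusion.} The outer direction of $w$ meets $\LL$, so $A\neq E$. Hence $p$ divides $|G|/|N_w|$. In (II) and (III), this happens only for $N_w\cong S_4$, $p=3$ and $|G|=72$, and then $[A:E]=3$. Thus $A+\OO$ is the union of three discs $\OO$ and $\pm b+\OO$, with $|b|>1$. These are the only neighbours of the vertex $v=b\OO$. The group $A$ permutes them transitively, so $|N_v|=3\,|D_3|=18$.

The vertices $v$ and $w$ are adjacent, and the stabilizer of each is transitive on its edges. So they represent all orbits of vertices, and the sum in (\ref{sum}) is $\frac{2}{24}+\frac1{18}\neq\frac16$, a contradiction. \qed

\para\label{amalgam}\textbf{Corollary.} {\sl We have $N\cong H*_{\Z_n}D_n$, where $(H,n)$ is $(D_3,2)$, $(A_4,3)$, $(S_4,4)$ or $(A_5,5)$. If $n=4$ then $p\neq2$, and if $n=5$ then $p\neq5$.}

\pf A vertex $w$ of type (I) contributes $1/6$ to (\ref{sum}), so there is only one orbit of vertices. As $H=N_w$ is transitive on the edges at $w$, the group $N$ is transitive on oriented edges. The barycentric subdivision of $T$ therefore has a segment as fundamental domain, and by \cite[I.4.1, Theorem 6]{Se} we get $N=H*_{\Z_n}W$. Here $W$ is the stabilizer of an unoriented edge at $w$, and $[W:\Z_n]=2$.

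Let $t\in W\setminus\Z_n$. If $t^2\neq1$, then $t$ has order $4$, $6$, $8$ or $10$, so it is tame: by \ref{dickson} if $p>0$, and by the assumption on $\ell$ if $p=0$. By \ref{count}, $t$ and $t^2$ then fix the same discs. But $t^2$ fixes $w$ and $t$ does not. So all elements of $W\setminus\Z_n$ are involutions, and $W\cong D_n$. The restrictions on $p$ come from (I). \qed

\sect{The groups of Lam\'e type}

\para\label{groups}\textbf{Proposition.} {\sl Let $G$ be a group of order $48$, $60$, $72$ or $84$, generated by elements $a,b,c$ with $a^2=b^2=c^2=(abc)^3=1$. Then $G\cong S_4\times\Z_2$ or $G\cong A_5$.}

\pf The abelianization of $G$ is killed by $2$, so $abc$ lies in the commutator subgroup $G'$. Modulo the normal closure of $abc$, the elements $a$, $b$, $c=ba$ generate an abelian group of order at most $4$. Hence $G'$ is this normal closure. So \emph{$G'$ has index $1$, $2$ or $4$ and is generated by elements of order $3$}. Note also that $G'$ centralizes every cyclic normal subgroup of $G$, because a cyclic group has an abelian automorphism group.

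\medskip

(\ref{groups}.1) \emph{Orders $60$ and $84$.} A group whose order is twice an odd number has a subgroup of index two, and $G'$ has none. So if $G'\neq G$, then $G'$ has order $15$ or $21$. Its unique subgroup of order $5$ or $7$ is normal in $G$, hence central in $G'$. Thus $G'$ is abelian, and cannot be generated by elements of order $3$.

So $G$ is perfect. As groups of order $12$ are solvable, a Sylow subgroup of order $5$ or $7$ is not normal. By Sylow's theorem, $|G|=60$ and there are six such subgroups. The action on them gives a map $G\to A_6$ whose image is perfect and has order divisible by $30$. Groups of order $30$ are solvable, so the map is injective. The simple group $A_6$ acts faithfully on the six cosets of $G$, and this identifies $G$ with $A_5$.

\medskip

(\ref{groups}.2) \emph{Orders $48$ and $72$.} A normal Sylow $3$-subgroup would contain $G'$, but has index greater than $4$. Sixteen Sylow $3$-subgroups in a group of order $48$ would leave room for only one Sylow $2$-subgroup, which would contain $a,b,c$. So there are four, and conjugation gives $\rho:G\to S_4$. The image is transitive, contains a $3$-cycle and is generated by involutions, so it is $S_4$. The kernel $K$ has order $2$ or $3$.

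Since $\rho(abc)$ is even and $\rho$ is onto, exactly two of $\rho(a),\rho(b),\rho(c)$ are odd. After a cyclic permutation of $a,b,c$, we may assume that $\rho(a)$ is a transposition and that $\rho(c)$ lies in the normal four-group $V_4$. Also $\rho(c)\neq1$, as $S_4$ is not dihedral.

Suppose that $|K|=3$. Then $K\subset G'$, so $\rho^{-1}(V_4)\subset G'$ centralizes $K$. Hence $\rho^{-1}(V_4)=K\times Q$, where $Q$ has order $4$, is normal in $G$ and contains $c$. The group $G/Q$ is generated by $a,b$ with $a^2=b^2=(ab)^3=1$, so it has order at most $6$. But its order is $18$.

So $K=\{1,\varepsilon\}$ is central. Every involution of $S_4$ is conjugate to $\rho(a)$ or $\rho(c)$, so both of its lifts to $G$ are involutions. Thus lifts $s_1,s_2,s_3$ of $(12),(23),(34)$ satisfy $s_i^2=(s_1s_3)^2=1$. Multiplying $s_1$ and $s_3$ by $\varepsilon$ where necessary, we also get $(s_1s_2)^3=(s_2s_3)^3=1$. These are the Coxeter relations of $S_4$. So $\rho$ splits, and $G\cong S_4\times\Z_2$. \qed

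\para\textbf{Proof of the theorem.} Write $N=H*_{\Z_n}D_n$ as in \ref{amalgam}. The group $H$ is the triangle group $(2,3,n)$, and its cyclic subgroups of order $n$ are conjugate. So $H=\langle a,y\rangle$, where $a^2=y^3=1$ and $ay$ generates the amalgamated subgroup $\Z_n$. The group $D_n$ is generated by two involutions $b,c$ with $bc=ay$. Then $abc=y$, so $a,b,c$ generate $N$ and satisfy the relations of \ref{groups}. Hence either $G\cong S_4\times\Z_2$ and $g=5$, or $G\cong A_5$ and $g=6$.

Since $H$ embeds into $G$, we have $H\not\cong A_5$ in the first case and $H\not\cong S_4$ in the second. Finally, the abelianization of $A_4*_{\Z_3}D_3$ is $\Z_2$, so this amalgam does not map onto $S_4\times\Z_2$. This leaves the five cases of the theorem, with the restrictions on $p$ given by \ref{amalgam}. \qed

\sect{Realization in every positive characteristic}

\para\textbf{Proof of the proposition of the introduction.} Over $k=\F_p((\pi))$, put $u=1/\pi$ and consider the involutions
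\[ r(z)=\frac1z,\qquad s(z)=1-z,\qquad t(z)=\frac{z+u}{2z-1}. \]
One checks that $st=ts$, so $\langle s,t\rangle\cong D_2$. The group $\langle r,s\rangle\cong D_3$ fixes the vertex $v=\OO$ of the Bruhat--Tits tree, and permutes the directions of $0,1,\infty$ faithfully. The vertex $tv$ is $u+\OO$ if $p=2$, and $u\OO$ if $p$ is odd. So the segment $[v,tv]$ leaves $v$ in the direction of $\infty$. It is fixed by $s$ and reversed by $t$.

Let $Y$ be the trivalent tree on which $D_3*_{\Z_2}D_2$ acts with vertex stabilizer $D_3$ and unoriented edge stabilizer $D_2$. Map $Y$ equivariantly to the Bruhat--Tits tree by sending the base edge to $[v,tv]$. The three edges at the base vertex leave $v$ in different directions, so this map is locally injective, hence injective. It follows that $N_0=\langle r,s,t\rangle$ is isomorphic to $D_3*_{\Z_2}D_2$. It is discrete, since its stabilizer of $v$ is finite.

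Define surjections from $N_0$ to $G=S_4\times\langle\varepsilon\rangle$ (with $\varepsilon$ of order two) and to $G=A_5$, by sending $(r,s,t)$ to
\[ \big((23),\ (12),\ (12)(34)\varepsilon\big)\quad\text{and}\quad\big((23)(45),\ (12)(45),\ (14)(25)\big), \]
respectively. Each is injective on $D_3$ and on $D_2$. So its kernel $\Gamma$ is finitely generated, discrete and torsion free, that is, a Schottky group over the local field $k$. As $\Gamma\backslash Y$ is finite, the tree $T$ of $\Gamma$ is $Y$. Formula (\ref{sum}) for $N_0$ gives $2g-2=|G|/6$, so the associated Mumford curve $X$ has genus $5$ or $6$, respectively.

Let $N$ be the full normalizer of $\Gamma$, over $k$ or any complete extension of $k$. Its subgroup $N_0$ is transitive on the vertices of $T$, so by \ref{faithful} every vertex is faithful for $N$. Hence $|N_v|\leq3!=6$, and $N=N_0N_v=N_0$. Therefore $\Aut(X)\cong G$, and $X$ is in case (a2) or (b3), respectively. \qed

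\end{document}
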